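# Beyond Test Points: A Decidability Trichotomy for Horn Clauses Modulo Two-Variable Integer Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Datalog hammer decides Horn clauses modulo arithmetic by replacing the numbers with finitely many test points. Its scope depends on which inequalities may connect which argument positions. We determine the exact limit of decidability for integer inequalities in two variables, under every typing of the variables. Each such constraint language belongs to one of three classes: all its clause sets translate into Datalog; its linear clause sets are decidable but its general ones are not; or already its linear clause sets are undecidable. The class is determined by the growth rates of the cycles in a finite graph.

For one type over the natural numbers there are exactly four maximal languages with decidable linear clause sets. Two of them are new. They combine additive and multiplicative inequalities on unbounded variables, with arbitrary control flow. Both are decidable in elementary time, although one of them admits no test-point scheme of primitive recursive size.

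## 1 Introduction

A supervisor is a small rule set that watches over safety-critical software. Bromberger et al. [1, 2] write such rules as Horn clauses modulo linear arithmetic and verify them by a translation into Datalog. Their sorted hammer [1] records which inequalities reach which argument positions. It applies if all variables of an inequality but one can be confined to finitely many values.

Simple rules already exceed this condition. A timeout at least doubles, $2t\le t'$, while a retry count grows by at most one, $n'\le n+1$. Two readings agree up to five percent, $20x\le 21y$, while successive readings increase strictly, $x+1\le x'$. Each inequality relates two unbounded variables, and admitting all such inequalities makes satisfiability undecidable. So which inequalities can a typing discipline admit together? And does decidability end where test points stop being useful?

In this paper, we answer both questions for integer inequalities in two variables. Iterating an inequality may *force* a value to grow, or *allow* it to grow, at a linear or an exponential rate. Theorem 2 shows that decidability depends only on how these effects meet.

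- If they never meet, there is a translation into Datalog.
- If they meet at the same kind of rate, two-counter machines can be simulated, even when no exact arithmetic is available.
- If one effect is consistently faster than the other, linear clause sets are decidable and general Horn clause sets are not.

Linear clause sets express reachability in programs without recursive calls. Their decidability in the last case is our main technical result. Test points do not explain it: Proposition 9 gives clause sets that need Ackermannian many of them, while our procedure runs in elementary time.

**Related Work:** Bounds and order constraints give decidable extensions of the Bernays-Schönfinkel fragment [3, 4, 5], as do difference constraints on bounded real variables [6]. Voigt and Weidenbach [5] prove undecidability for unrestricted difference, additive and quotient constraints. These families are closed under negation, so the results leave one-sided languages open.

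The best-known one-sided language consists of the gap-order constraints $x+c\le y$ with $c\ge0$ [7, 9, 10]. Revesz gives further safe classes in [8], and Datalog over linear orders is treated in [11]. The first case of our theorem combines these known ideas. Limit Datalog [12] restricts the predicates, and flat counter machines [13] restrict the control flow. To our knowledge, neither the two mixed classes nor the classification was known.

One of our procedures adapts the stabilization method of Leung and Simon [14, 15], see also [17]. It uses factorization forests [16] with an induction on $\mathcal J$-classes as in [18], and idempotent order constraints as in size-change analysis [19]. Stabilization normally describes quantities only up to polynomial distortion, whereas reachability depends on exact values. We bridge this difference by an exact cutting and pumping argument, whose choice of scales is in the spirit of Rackoff [20].

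Section 2 fixes notation, Section 3 presents the classification and the procedures, and Section 4 concludes. The proofs are in the appendix.

## 2 Preliminaries

**Typed Languages:** A *language* $\Gamma$ has finitely many *types*, each with domain $\mathbb N$ or $\mathbb Z$. It also has finitely many inequalities $ax+by\le c$, with integer coefficients $a,b\ne0$ and $c$, and with prescribed types for $x$ and $y$. The two types may coincide.

A *clause over* $\Gamma$ has the form $\Lambda\parallel\Delta\to A$. Here $\Delta$ is a multiset of free atoms, and $A$ is a free atom or $\bot$. The arguments of free atoms are variables of the appropriate types. The constraint $\Lambda$ consists of well-typed instances of inequalities from $\Gamma$ and of arbitrary *bounds* $x\le c$ and $x\ge c$. A clause is *linear* if $|\Delta|\le1$.

A clause set is unsatisfiable iff some finite derivation tree for $\bot$ has a solvable constraint. An existential conjecture $\exists\bar x.\,Q(\bar x)$ is checked by adding the linear clause $Q(\bar x)\to\bot$. Arguments with finitely many values can be moved into the predicate names.

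**Gaps, Slack and Conflicts:** Every type $s$ has an *end* $s^+$, and a type with domain $\mathbb Z$ has a second end $s^-$. The *magnitude* of $x$ at $s^\varepsilon$ is $\varepsilon x$.

Let $x$ have type $s$ and $y$ type $t$, and let $\varepsilon,\varepsilon'$ be the signs of $a,b$. Then $ax+by\le c$ is equivalent to
$$\varepsilon x\le g(-\varepsilon' y),\qquad g(Y)=\lfloor(|b|Y+c)/|a|\rfloor .$$
We draw an *arc* labelled $g$, of *slope* $|b|/|a|$, from $t^{-\varepsilon'}$ to $s^{\varepsilon}$, provided both ends exist. Exchanging the roles of $x$ and $y$ gives a second arc. Labels compose and slopes multiply along paths. Paths and cycles may repeat vertices.

A cycle $g$ is a *gap cycle* if $g(x)<x$ for all large $x$, and a *slack cycle* if $g(x)>x$ for all large $x$. It is *slow* if its slope is $1$, and *fast* otherwise. A *conflict* is a slack cycle together with a gap cycle that is reachable from it.

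**Register Systems:** A *shift* is a map $y\mapsto y+c$ with $c\in\mathbb N$. A *contraction* is a map $y\mapsto\lfloor\alpha y+\beta\rfloor$ with rational $\beta$ and rational $0<\alpha<1$.

A *register system* has finitely many states, distinct initial and final states, and $k$ registers over $\mathbb N$. Each transition carries a conjunction of atoms over the old and new register values. Apart from bounds with $c\ge0$, the atoms are

- $x\le g(y)$ in an *upper system*, and
- $x\ge g(y)$ in a *lower system*,

where $g$ is a shift or a contraction. A *word* is a sequence of consecutive transitions. A word of length $n$ has *positions* $0,\dots,n$, and one variable, called a *node*, for each position and register. The system is *nonempty* if some word from the initial to the final state has a solution.

A linear clause set with such atoms is a register system. Predicates become states and local variables become extra registers. The clause set is unsatisfiable iff the system is nonempty.

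**Example 1.** A retry supervisor over $\mathbb N$ is given by

$$\begin{array}{ll}
C_1:& t\ge1,\ n\le0\parallel\ \to \mathrm{Wait}(t,n),\\
C_2:& 2t\le t',\ n'\le n+1\parallel \mathrm{Wait}(t,n)\to \mathrm{Wait}(t',n'),\\
C_3:& t\le n\parallel \mathrm{Wait}(t,n)\to\bot .
\end{array}$$

This is an upper system. Its language has a conflict between a fast gap cycle and a slow slack cycle.

## 3 The Classification

**Theorem 2.** Let $\Gamma$ be a language.

1. If $\Gamma$ has no conflict, then every clause set over $\Gamma$ translates effectively into an equisatisfiable Datalog problem.
2. Suppose $\Gamma$ has conflicts, and either all of them have a fast gap and slow slack, or all of them have a slow gap and fast slack. Then satisfiability is decidable in elementary time for linear clause sets, and undecidable for general clause sets.
3. Otherwise, satisfiability is undecidable for linear clause sets.

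The case that applies and the decision procedures are computable from $\Gamma$.

For one type over $\mathbb N$, an inequality whose coefficients have equal signs produces no arc. Every other inequality can be written as $x\le\alpha y+\beta$ with $\alpha>0$, and with $\beta\in\mathbb Z$ if $\alpha=1$. Apart from $x\le y$, there are four kinds:

| | gap | slack |
|---|---|---|
| slow | $\alpha=1,\ \beta<0$ | $\alpha=1,\ \beta>0$ |
| fast | $\alpha<1$ | $\alpha>1$ |

**Corollary 3.** For one type over $\mathbb N$, linear clause sets are decidable iff the language does not use both entries of a row. General clause sets are decidable iff it uses at most one column.

Thus there are four maximal decidable families for linear clauses. Two are the columns, and the other two are the upper and the lower systems. We treat these first, and then reduce all typed languages to them.

### Lower Systems

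A lower system forces values up by a bounded amount per step. Hence the least solution of a word of length $n$ has values $O(n)$, and only polylogarithmically many slopes matter. We show that a long word then contains a factor that can be removed exactly.

**Theorem 4.** A nonempty lower system has a solvable word of elementary length from its initial to its final state. Nonemptiness is therefore decidable in elementary time.

### Upper Systems

Here shortest words can be too long to enumerate. We keep the values up to a threshold $T$ exactly. Larger values are grouped into *bands*, of which we record only the order. A value may rise through a band if it receives enough increments on the way.

**Annotations.** Each position gets $r=2k+1$ *level variables*: a base level $o$, and levels $\mathrm{lo}(x),\mathrm{hi}(x)$ for each node $x$. An *annotated transition* is a transition with a total preorder on the level variables of its two positions. Both copies of $o$ must be equal, and $o\le\mathrm{lo}(x)<\mathrm{hi}(x)$ must hold.

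A node is *low* if $\mathrm{lo}(x)=o$. Two nodes *share a band* if they agree in lo and hi. The atoms must satisfy the following conditions, which also define the *band graph* on the nodes and two extra vertices $\mathsf{in}$ and $\mathsf{out}$.

- For $x\le y+c$, one of three cases holds.
  - The nodes share a band. We add an edge $y\to x$ of cost $c$.
  - $\mathrm{hi}(x)\le\mathrm{lo}(y)$. We add nothing.
  - $\mathrm{lo}(x)=\mathrm{hi}(y)$. We add $y\to\mathsf{out}$ and $\mathsf{in}\to x$.
- For a contraction $x\le g(y)$, we add nothing if $\mathrm{hi}(x)<\mathrm{lo}(y)$. Otherwise $x$ must be low, and we add $\mathsf{in}\to x$.
- For a bound $x\le c$, the node $x$ must be low, and we add $\mathsf{in}\to x$.

Edges at $\mathsf{in}$ and $\mathsf{out}$ have cost $0$. In an *annotated word* $w$, consecutive preorders agree on their common position. The *low block* of $w$ consists of those atoms whose nodes are all low, with every node ranging over $\{0,\dots,T\}$. Let $R(w)$ be the set of pairs (first tuple, last tuple) of its solutions.

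**Summaries.** The *summary* $s(w)$ consists of the first and last state, a relation $O$, and a matrix $D$.

- $O\subseteq\mathbb Q^r\times\mathbb Q^r$ contains the first and last level tuples of all assignments that respect the preorders.
- $D$ is indexed by $\mathsf{in}$, $\mathsf{out}$ and the nodes of the first and last position. The entry $D(p,q)$ is $0$ if the band graph has a path of cost $0$ from $p$ to $q$. It is $1$ if there are only paths of positive cost, and $\omega$ if there is no path.

Summaries are multiplied by composing the relations and gluing the matrices. A path through glued matrices is valued by its largest entry in the order $0<1<\omega$, and the least value is taken.

Let $S$ contain all such tuples with the following properties:

- $O$ is nonempty, is defined by a conjunction of order constraints, and fixes the order type on each side.
- $D(p,p)=0$ and $D(p,p'')\le\max(D(p,p'),D(p',p''))$.
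- Nodes joined by an entry below $\omega$ share a band throughout $O$.

With a zero element for mismatching states or order types, $S$ is a finite semigroup. It does not depend on $T$.

**Stabilization.** Let $e\in S$ be a nonzero idempotent. A level variable $z$ is *fixed* if $a_z=b_z$ for all $(a,b)\in O$. It *drifts* if $a_z<b_z$ for all these pairs, or $a_z>b_z$ for all of them. A register $p$ is *steady* if $\mathrm{hi}(p)$ is fixed and no drifting variable lies below $\mathrm{hi}(p)$.

Obtain $e_0$ from $e$ by changing $1$ to $\omega$ in all entries that involve a steady register. Put $e^\sharp=e\,e_0\,e$, and let $\sharp$ fix the zero. Intuitively, repeating $e$ makes positive costs as large as needed, but only in bands that the repetition does not push upwards. The procedure is:

```
Reach(T)
  C := {(s(w), R(w)) | w is an annotated transition};
  repeat until C no longer changes
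    add (s·s', R∘R') for all (s,R), (s',R') in C;
    add (e♯, R) for all (e,R) in C with e·e = e and R∘R = R;
  accept iff some (s,R) in C leads from the initial to the final
    state and has D(in,out) = ω and R ≠ ∅;
```

**Example 5.** Consider an idempotent repetition of $C_2$ from Example 1 in which $t$ is not low. The levels of $t$ drift. So $n$ can be steady only if its band lies below that of $t$. Stabilization lets $n$ rise through such a band, but does not let it catch up with $t$.

**Lemma 6.** If $T$ exceeds all bounds of the system and Reach($T$) accepts, then the system is nonempty.

**Lemma 7.** For every upper system one can compute an elementary $T$, exceeding all its bounds, such that Reach($T$) accepts if the system is nonempty.

There are at most $|S|\cdot 2^{(T+1)^{2k}}$ pairs $(s,R)$, so we obtain:

**Theorem 8.** Nonemptiness of upper systems is decidable in elementary time.

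Instantiation with numbers cannot achieve this. Let $F_0(x)=2x$ and $F_{i+1}(x)=F_i^{\,x}(1)$, so that $F_i(3)$ has Ackermannian growth in $i$.

**Proposition 9.** Over $\{x\le y+1,\ 2x\le y\}$ there are unsatisfiable linear clause sets $N_i$, of size polynomial in $i$, whose ground instances over any set of fewer than $F_i(3)$ numbers are satisfiable.

### From Register Systems to Typed Languages

Ends that are never forced to be large can be truncated. Ends that have no large upper bounds need only a linear order. What remains can be rescaled into an upper or a lower system. Conversely, a conflict makes it possible to compare the lengths of two loops. The following lemmas, with Theorems 4 and 8, give Theorem 2.

**Lemma 10.** The case of Theorem 2 is computable from $\Gamma$. In case 1, clause sets translate into Datalog. In case 2, linear clause sets translate in elementary time into upper or lower systems.

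**Lemma 11.** The undecidability claims in cases 2 and 3 hold.

## 4 Conclusion

For two-variable integer inequalities, Theorem 2 gives the most liberal condition on types and inequalities that guarantees decidability. For general Horn clauses, a Datalog translation exists whenever satisfiability is decidable. For linear clauses there are two further classes, which owe their decidability to a difference in growth rates.

We have not treated real variables, inequalities in three or more variables, or universal conjectures. We have also not optimized or implemented the procedures, and the exact complexity of the two new classes remains open.

## 5 Appendix: Proofs and Auxiliary Lemmas

In Sections 5.1–5.5, a *constant* is a computable number that depends only on the register system and is elementary in its size. The letter $c$ stands for a sufficiently large constant, not always the same one.

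### 5.1 Constraint Graphs and the Alignment Lemma

Fix an integer $T\ge2$. The *constraint graph* of a word has an edge $y\to x$ labelled $g$ for each atom $x\le g(y)$ or $x\ge g(y)$. Two extra vertices carry the values $0$ and $T$.

- In a lower system, each lower bound, including $x\ge0$, is a shift edge from $0$.
- In an upper system, we use the graph only for solutions in $[0,T]$. Each upper bound is a shift edge from $0$, and each node has an identity edge from $T$.

The remaining bounds are called *checks*. The *boundary* consists of $0$, $T$, and the nodes of the first and last position.

We identify a path with the composition $g$ of its labels. Its *cost* is the sum of its shifts. Its *offset* $\theta$ is the same sum with each shift multiplied by the slope of the rest of the path. The additive terms and rounding errors of contractions are discounted geometrically. Hence there is a constant $\kappa$, larger than all shifts and bounds, such that every path of slope $\sigma$ satisfies
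$$|g(x)-\sigma x-\theta|\le\kappa\qquad(x\in\mathbb Z).\tag{1}$$

Let $\alpha\in(0,1)$ bound the slopes of all contractions, and let $d$ be least with $\alpha^d\le1/T$. Let $\Sigma$ consist of $0$ and all products of contraction slopes that are at least $1/T$, including $1$. Both $d$ and $|\Sigma|$ are at most $(c\log T)^c$.

**Lemma 12 (Alignment).** Let $L\ge c+|\Sigma|$ and $n\ge L^c$. Let $a^0,\dots,a^n$ be register tuples over $[0,T]$, extended by coordinates with values $0$ and $T$, and each labelled with a state. Assume:

> **(Cover)** For $s\le t\le s'$, each coordinate of $a^t$ is within $L(s'-s)$ of $\sigma v$, for some $\sigma\in\Sigma$ and some coordinate $v$ of $a^s$ or $a^{s'}$.

Then there are positions $t_0<i<j<t_1$ with the same state and the following properties. Here $I_p$ is the interval spanned by the four values of coordinate $p$, and $\delta_p=|a^j_p-a^i_p|$.

1. On these positions each coordinate is constant or strictly monotone. In the second case we call it *moving*, and it has an integer $\mathrm{cap}_p$ with $\max(a_p^i,a_p^j)<\mathrm{cap}_p\le\max I_p$.
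2. Let $q$ be moving, $p$ any coordinate, and $g$ a path of offset at most $L(t_1-t_0)$. Then one of the following holds.
   - **Far:** $v_q-g(v_p)$ is nonzero and has the same sign for all $v_p\in I_p$ and $v_q\in I_q$.
   - **Locked:** $p$ moves in the same direction as $q$, we have $\mathrm{cap}_q\le g(\mathrm{cap}_p)$, and $g(x+\delta_p)=g(x)+\delta_q$ for all $x\in\mathbb Z$.

*Proof.* In this proof $k$ counts all coordinates. We use constants $C$ and $E$, chosen in this order.

*Choosing a scale.* At each position, let $\Delta_{pq}=\min_{\sigma\in\Sigma}|a_q-\sigma a_p|$, attained at $\sigma_{pq}$. Call $a_p$, $\Delta_{pq}$ and $1/\sigma_{pq}$ the *critical numbers*, with $1/0=\infty$. There are at most $3k^2$ of them. So they miss one of the disjoint intervals $(K,K^E]$ with $K=L^{E^\ell}$ and $0\le\ell\le3k^2$. By averaging, there are one such $K$ and a window of $K^C$ consecutive positions in which at least $K^C/c$ positions have no critical number in $(K,K^E]$.

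A path of slope $\sigma\ge1/(2K)$ has at most $c\log K$ contractions. Hence a power $\Pi\le K^c$ of the common denominator of the contraction slopes satisfies
$$\sigma\Pi\in\mathbb Z,\qquad g(x+\Pi)=g(x)+\sigma\Pi\tag{2}$$
for all such paths.

*Choosing the positions.* Colour each selected position by:

- its state, and a centre $\sigma v$ from (Cover) for each coordinate, relative to the window;
- all $\sigma_{pq}$ and all residues $a_p\bmod\Pi$;
- which critical numbers are at most $K$;
- the values $a_p$ that are at most $K$, and $\lfloor a_q-\sigma_{pq}a_p\rfloor$ whenever $\Delta_{pq}\le K$.

There are at most $K^c$ colours, with $c$ independent of $C$ and $E$. By the Erdős–Szekeres theorem, any $\ell^3$ numbers contain a constant or strictly monotone subsequence of length $\ell$. Apply this to each coordinate in a largest colour class. For large $C$, we retain $2K^{3k+1}+2$ positions. Let $t_0$ and $t_1$ be the outer two and $i,j$ the middle two. Each $I_p$ has length at most $2K^{C+1}$.

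*Far or locked.* Let $q$ be moving, so that $a_q>K^E$, and let $g$ have slope $\sigma$. By (1), we are in the far case once $|a_q-\sigma a_p|>K^{C+2}$ at one retained position. For large $E$, this covers the cases $\sigma<1/T$ and $\Delta_{pq}>K^E$.

So let $\Delta_{pq}\le K$, and put $\sigma_0=\sigma_{pq}$. If $\sigma_0<K^{-E}$, then $a_q$ varies by at most $2K+1$ on the retained positions, which is too little. Hence $\sigma_0\ge1/K$.

If $\sigma\ne\sigma_0$, then $|\sigma-\sigma_0|\ge\min(1/(2K),1/\Pi)$ by (2). Since $a_p\ge K^E-K$, we are again in the far case for large $E$.

If $\sigma=\sigma_0$, the colour fixes the integer and fractional parts of $a_q-\sigma a_p$. So $p$ and $q$ move in the same direction, and $\delta_q=\sigma\delta_p$. As $\Pi$ divides $\delta_p$, (2) gives $g(x+\delta_p)=g(x)+\delta_q$.

*Caps.* The argument above also shows that two moving coordinates differ either by at most $K$ throughout or by more than $K^{C+2}$. The first alternative is therefore an equivalence relation. Number its classes $1,2,\dots$ by increasing value. Let $m_p=\max(a^i_p,a^j_p)$. For $p$ in class $\ell$, let $\mathrm{cap}_p$ be the largest $m_{p'}$ in this class plus $K^{3\ell}$. Since $\max I_p\ge m_p+K^{3k+1}$, property 1 holds.

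Consider again the case $\sigma=\sigma_0\ge1/K$. If $\sigma=1$, the two caps agree and $g$ is a shift. If $\sigma<1$, then $m_q\le\alpha m_p+K$, so $q$ lies in a lower class than the class $\ell$ of $p$. Thus
$$\mathrm{cap}_q\le\sigma m_p+2K+K^{3\ell-3}\le\sigma m_p+K^{3\ell-1}-\kappa\le g(\mathrm{cap}_p).\qquad\square$$

### 5.2 Proof of Theorem 4

Take a shortest solvable word from the initial to the final state, of length $n$. Its least solution $a^0,\dots,a^n$ gives each node the maximum of $g(0)$ over the paths $g$ from $0$ to that node.

Cycles without contractions have cost $0$ and can be deleted from paths. After this, a path within $m$ consecutive transitions has offset at most $cm$. So all values are at most $T=cn$.

A value between positions $s$ and $s'$ equals $g(v)$ for a boundary value $v$ of this factor and a path $g$ inside it. By (1), (Cover) holds for some $L\le(c\log T)^c$, with slopes below $1/T$ replaced by $0$.

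Suppose that $n\ge L^c$, and apply Lemma 12. Remove the factor from $i$ to $j$, and put the coordinatewise minimum of $a^i$ and $a^j$ at the junction. Let $X$ be the factor from $t_0$ to $i$, and $Y$ the factor from $j$ to $t_1$. We claim that the new boundary values of $X$ and $Y$ satisfy $v_q\ge g(v_p)$ for every path $g$ between boundary vertices.

This is clear if $v_q$ was not lowered, and it is clear in the far case. In the locked case, assume by symmetry that $q$ increases. Then the path lies in $Y$ and ends at position $j$. It cannot start at $t_1$, since
$$g(a_p^{t_1})\ge g(\mathrm{cap}_p)\ge\mathrm{cap}_q>a^j_q .$$
So it starts at $j$. Its two end values were lowered by $\delta_p$ and $\delta_q$, which preserves the constraint. This proves the claim.

Now give each inner node of $X$ and $Y$ the maximum over all paths from the boundary. This satisfies all edges. It lies below the old solution, so it also passes the checks. We have found a shorter solvable word, a contradiction.

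Hence $n<(c\log cn)^c$, and $n$ is elementary. It suffices to search the words of this length and the values up to $cn$. $\square$

### 5.3 Auxiliary Lemmas for Upper Systems

A *block* is the constraint graph of an upper word over $[0,T]$, together with its checks. Boundary values *violate* a path $g$ from $p$ to $q$ if $v_q>g(v_p)$. Suppose that boundary values in $[0,T]$ violate no path and dominate those of a solution. Then they extend to a solution: give each node the minimum over all paths from the boundary.

Put $\Theta=(d+1)(T+\kappa)$. The next two definitions refer to paths between boundary vertices.

- A block is *$L$-tame* if boundary values in $[0,T]$ that violate some path also violate a path of offset at most $L$.
- A block is *$L$-bounded* if, for each path with at most $d$ contractions and cost at most $\Theta$, there is a path of cost at most $L$ with the same ends and the same slope.

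**Lemma 13.** An $L$-bounded block is $(L+2\kappa+1)$-tame.

*Proof.* Take a violated path $g$. If the value computed along it reaches $T$ at some node, restart it from the vertex $T$ at the last such node. All its values then lie in $[-\kappa,T]$, so each sequence of consecutive shifts costs at most $T+\kappa$. Assume that its offset exceeds $L+2\kappa+1$.

If $g$ has at most $d$ contractions, boundedness gives a path with the same ends and slope and with offset at most $L$. By (1), it is violated too.

Otherwise, restart $g$ from $T$ just before its last $d$ contractions, and apply boundedness to that path. The resulting path $g'$ has offset at most $L$ and satisfies $g'(T)\le1+L+\kappa<g(v_p)$. So it is violated. $\square$

**Lemma 14 (Exact pumping).** Let $L\ge c+|\Sigma|$ and $n\ge L^c$. Let $w_1,\dots,w_n$ be $L$-tame blocks whose concatenation has a solution. Then there are $i<j$ such that, for every $M\ge1$,
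$$w_1\cdots w_i\,(w_{i+1}\cdots w_j)^M\,w_{j+1}\cdots w_n$$
has a solution with the same first and last tuple.

*Proof.* A *link* is a path of offset at most $L$ between boundary vertices of one block. A *chain* is a sequence of links in which no consecutive contraction-free links form a cycle. A chain within $m$ blocks has offset at most $cLm$.

Take a factor of consecutive blocks, with boundary values in $[0,T]$ that dominate those of a solution and violate no chain. Give each node between two blocks the minimum over all chains from the boundary. These values satisfy all links and dominate the solution. By tameness, they extend to a solution of the factor.

Solutions are closed under maximum. Let $a^0,\dots,a^n$ be the tuples at the block boundaries in the greatest solution with the given ends. The construction above cannot raise them. So they satisfy (Cover) with $cL$ in place of $L$, and Lemma 12 applies.

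Between $t_0$ and $t_1$, the pumped word consists of $M+2$ factors: the one from $t_0$ to $i$, then $M$ copies of the loop, then the one from $j$ to $t_1$. In each factor, replace each original boundary value $v$ of a moving coordinate $p$ by
$$\psi_p(v)=\max\bigl(v,\ \min(\mathrm{cap}_p,\ v+\rho\,\delta_p)\bigr).$$
For increasing $p$, the successive factors use $\rho=0,0,1,\dots,M-1,M-1$. For decreasing $p$, they use the reverse sequence.

Adjacent factors agree on their common position, and the tuples at $t_0$ and $t_1$ are unchanged. The new values lie in the intervals $I_p$ and dominate the old ones. It remains to check a chain $g$ from $p$ to $q$ within one factor.

If $q$ is constant, or in the far case, the chain remains satisfied. In the locked case, $p$ and $q$ use the same $\rho$. Since $g$ is monotone,
$$g(\psi_p(v_p))=\max\bigl(g(v_p),\min(g(\mathrm{cap}_p),\,g(v_p)+\rho\delta_q)\bigr)\ge\psi_q(v_q).\qquad\square$$

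Write $u\le_{\mathcal J}v$ if $u\in S^1vS^1$.

**Lemma 15.** Let $e\in S$ be a nonzero idempotent.

1. If an entry below $\omega$ joins nodes on opposite sides, their hi-levels are fixed. Along a path of such entries, either all registers are steady or none is.
2. $e^\sharp=e\,e_0^{\,n}\,e$ for all $n\ge1$.
3. Either $e^\sharp=e$ or $e^\sharp<_{\mathcal J}e$.

*Proof.* (1) Let $p$ be the left node and $q$ the right node, and let $(a,b)\in O$. The two sides have the same order type, so there is a $b'$ with $(b,b')\in O$. Then also $(a,b')\in O$. Therefore
$$a_{\mathrm{hi}(p)}=b'_{\mathrm{hi}(q)}=b_{\mathrm{hi}(p)},$$
and this value also equals $b_{\mathrm{hi}(q)}$. So both levels are fixed, and they coincide in the order type. For an entry on one side they coincide by the definition of $S$.

(2) By (1), paths through steady registers and paths through other registers are separate. On the former, $e_0$ keeps exactly the entries $0$ of $e$. On the latter it agrees with $e$, as does its entry for $(\mathsf{in},\mathsf{out})$. So $e_0$ is idempotent.

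(3) In a finite semigroup, an element of $eSe$ that is $\mathcal J$-equivalent to $e$ lies in a group with identity $e$. In that case $(e^\sharp)^n=e$ for some $n\ge2$. Entrywise, $e^\sharp\ge e$, and therefore $e=(e^\sharp)^n\ge e^\sharp e^{n-1}=e^\sharp$. $\square$

A *step of width $m$* cuts a word over $S$ into factors and replaces each factor by one letter, using one of these rules:

- **(F1)** A factor of length at most $m$ becomes its product.
- **(F2)** Three or more copies of an idempotent $e$ with $e^\sharp=e$ become $e$.
- **(F3)** Exactly $m$ copies of an idempotent $e$ become $e^\sharp$.

**Lemma 16.** Let $H=|S|(9|S|+1)+1$. For any widths $m_1,\dots,m_H>9|S|$, every nonempty word over $S$ reduces to one letter in $H$ steps of these widths.

*Proof.* By Simon's theorem [16], every word has a factorization tree of height at most $h=9|S|$. In this tree, each inner node is binary or has children that all evaluate to the same idempotent. Pad the tree with unary nodes so that all leaves have depth $h$.

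Suppose all letters lie in an ideal $I$, and let $J$ be a maximal $\mathcal J$-class in $I$. We show that $h+1$ steps produce a word whose letters, except possibly the last, lie in $I\setminus J$.

Call $m_\ell$ consecutive children of a node at height $\ell$ *ripe* if they carry an idempotent $e\ne e^\sharp$. If there is no ripe group, (F1) and (F2) evaluate the tree level by level.

Otherwise take a ripe group that ends earliest, and a lowest one among these. The prefix ending with it consists of the group and of the groups of left siblings of its ancestors. No further ripe group occurs within or below these groups. So $h$ steps reduce the prefix to at most $h$ letters, one of which is $e^\sharp$. One more step multiplies them. The product lies in $I\setminus J$ by Lemma 15(3). Treat the rest of the word in the same way, in parallel.

Set the last letter aside and repeat with the ideal $I\setminus J$. After at most $|S|$ rounds, at most $|S|$ letters remain, and one step multiplies them. $\square$

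### 5.4 Proof of Lemma 6

Choose an increasing $V:\mathbb N\to\mathbb N$ with $V(0)\ge T$ and $g(V(\ell+1))\ge V(\ell)$ for every contraction $g$ of the system. Suppose natural numbers are assigned to the level variables of an annotated word. A path in the band graph whose nodes have hi-level $\ell$ has *weight* $0$ if its cost is $0$, weight $\omega$ if its cost is at least $V(\ell)$, and weight $1$ otherwise.

Let $X\subseteq\mathbb N$ be infinite. Call $(s,R)$ *$X$-realizable* if every $(a,b)\in O$ with entries in $X$ has an annotated word $w$ and a level assignment such that:

- $w$ has the states of $s$, and $R(w)=R$;
- the assignment respects the preorders, starts with $a$ and ends with $b$;
- every path from $p$ to $q$ has weight at least $D(p,q)$.

We show that all computed pairs with nonzero summary are realizable over a common $X$. Initially $X=\mathbb N$ works. When a pair is added, pass to an infinite $X'\subseteq X$ with the following spacing. At least $3r$ elements of $X$ lie below $\min X'$, and at least $r(V(x)+3)$ lie between each $x\in X'$ and its successor in $X'$.

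*Products.* Given outer tuples in $X'$, the spacing leaves room for an intermediate tuple in $X$. Concatenate the two realizations. A path weighs at least as much as each of its segments, so the weight condition holds.

*Stabilization.* We may assume that some register is steady, as otherwise $e^\sharp=e$. Let $z$ be the highest hi-level of a steady register. Given $(a,b)\in O$ with entries in $X'$, put $M=V(a_z)+2$. We need $M$ consecutive $O$-steps from $a$ to $b$ with entries in $X$.

Over $\mathbb Q$ they exist, because $O^M=O$. Consider an ascending chain of order constraints in this system. It has at most $r(M+1)$ strict steps. If it stays at or below $z$, it has fewer than $r$ strict steps. For otherwise two copies of one level variable would be strictly ordered in every solution. By idempotency, that variable would drift, and it would lie below $z$.

Give each variable the least element of $X$ forced by these chains. This does not raise an outer value $x'$. If $x'\le a_z$, a chain ending there needs fewer than $r$ elements. If $x'>a_z$, the predecessor of $x'$ in $X'$ is at least $a_z$, so $r(M+1)$ elements are available.

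Concatenate the $M$ realizations of $(e,R)$. The low relation is $R^M=R$. Paths through registers that are not steady satisfy the weight condition as for products. A path through steady registers of weight below $\omega$ has cost less than $V(a_z)=M-2$. So it has cost $0$ in some inner copy. Its weight is therefore at least the entry of $e\,e_0\,e$. This proves realizability.

*A solution.* Realize an accepting pair, and let $\lambda$ solve its low block. Put $B(x)=0$ for low $x$, and $B(x)=V(\mathrm{lo}(x))$ otherwise. With distances taken in the band graph, put
$$h(x)=\min\bigl(V(\mathrm{hi}(x)),\ B(x)+\mathrm{dist}(\mathsf{in},x)\bigr).$$
Let $u(x)=\max(h(x),\lambda(x))$ for low $x$, and $u(x)=h(x)$ otherwise. Then $B(x)\le u(x)\le V(\mathrm{hi}(x))$. We check the atoms.

- A shift within a band holds for $h$, and for $\lambda$ if the band is low. So it holds for $u$.
- A shift with $\mathrm{hi}(x)\le\mathrm{lo}(y)$ holds by the bounds on $u$. So does a contraction with $\mathrm{hi}(x)<\mathrm{lo}(y)$.
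- For a shift with $\mathrm{lo}(x)=\mathrm{hi}(y)$, the condition $D(\mathsf{in},\mathsf{out})=\omega$ gives $u(y)=V(\mathrm{hi}(y))=u(x)$.
- In the remaining contractions and in upper bounds, $h(x)=0$, so $u(x)=\lambda(x)$. Such an atom either belongs to the low block, or has $g(u(y))\ge g(V(1))\ge T$.
- A lower bound holds because of $\lambda$, or because $u(x)\ge T$.

So $u$ is a solution. $\square$

### 5.5 Proof of Lemma 7

Choose a rational $\gamma>1$ with $\alpha\gamma^2<1$, and put $T_b=T\gamma^b$ for $b\ge-1$. Take $H$ from Lemma 16. Define $L_0=c(|\Sigma|+d)$. For $1\le h\le H$, let $m_h>9|S|$ be the number of blocks that Lemma 14 requires for $(L_{h-1}+2\kappa+1)$-tame blocks, and let $L_h=(m_hL_{h-1})^c$.

Since $H$ does not depend on $T$, we have $L_H\le(c\log T)^c$. So there is an elementary $T>\kappa$ such that $L_H\le T$, every contraction satisfies $g(y)\le\max(y,T)/\gamma^2$, and
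$$L_H(b+2)^H+2\kappa<T_b-T_{b-1}\qquad\text{for all }b\ge0.\tag{3}$$

*Annotating a run.* Take a word from the initial to the final state with a solution $u$. Band $0$ is $[0,T]$, and band $b\ge1$ is $(T_{b-1},T_b]$. Put $o=0$, and give a node with value in band $b$ the levels $\mathrm{lo}=b$ and $\mathrm{hi}=b+1$.

This is a valid annotation. A shift rises by at most one band. A contraction from a band $b\ge2$ falls by at least two bands, and one from band $0$ or $1$ ends at a value at most $T_{-1}$.

In band $b$, successors of $\mathsf{in}$ have values at most $T_{b-1}+\kappa$, and predecessors of $\mathsf{out}$ have values above $T_b-\kappa$. By (3),
$$\text{every path from }\mathsf{in}\text{ to }\mathsf{out}\text{ in band }b\text{ costs more than }L_H(b+2)^H.\tag{4}$$

*The invariant.* Reduce the word of transition summaries by Lemma 16. After $h$ steps, a letter $s$ with matrix $D$ stands for a factor $I$ of the run, and has its states and its relation $O$. We construct an annotated word $w$, with the boundary states and order types of $I$, such that:

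- **(a)** Reach($T$) computes $(s,R(w))$, and $R(w)$ contains the pair of end tuples of $\min(u,T)$ on $I$.
- **(b)** If $D(p,q)<\omega$, the band graph of $I$ has a path from $p$ to $q$ of cost at most $L_h(b+2)^h$, where $b$ is its band. The cost is $0$ if $D(p,q)=0$.
- **(c)** For low boundary nodes $p,q$, the least cost of a contraction-free path in $w$ is $0$, lies in $[1,\Theta]$, or exceeds $\Theta$, according as $D(p,q)$ is $0$, $1$ or $\omega$.
- **(d)** The low block of $w$ is $L_h$-bounded.

For $h=H$, (b) and (4) give $D(\mathsf{in},\mathsf{out})=\omega$. By (a), the procedure then accepts.

For $h=0$ take $w=I$. For the induction, let $s$ replace $n$ letters with factors $I_t$ and words $w_t$. We call the $w_t$ *blocks*, and write $L=L_{h-1}$ and $m=m_h$.

We always take paths through glued matrices to be simple. In (d), we first delete contraction-free cycles, so that each node is visited at most $d+1$ times.

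*Rule (F1).* Take $w=w_1\cdots w_n$. Property (a) is immediate. For the others, cut paths at the block boundaries. This gives at most $cm$ segments in (b) and (c), and at most $cdm$ in (d). Apply the induction hypothesis to each segment. For (c), note that a segment of cost at most $\Theta$ can be replaced by one of cost at most $L$, and that $cmL\le\Theta$.

*Rules (F2) and (F3).* Here all $n$ letters equal $e$, and $s=e^\sharp=e\,e_0^{\,n-2}\,e$.

**(a)** For (F2), take the concatenation. For (F3), Lemmas 13 and 14 give a loop $W=w_{i+1}\cdots w_j$. Let $w$ be the pumped word with an exponent $M\ge(d+2)(\Theta+4)$ for which $R(W)^M$ is idempotent. The procedure computes $(e,R(W)^M)$, hence $(e^\sharp,R(W)^M)$, and hence $(e^\sharp,R(w))$.

**(b)** Take a simple path through $e\,e_0^{\,n-2}\,e$ that attains $D(p,q)$, and realize its segments in $I_1,\dots,I_n$. It lies in one band $b$. There are three cases.

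- Its registers are steady. Then only the segments in the first and last factor can have positive cost, and there are at most $c$ of them.
- No segment crosses a factor from one side to the other. Then there are at most $c$ segments.
- Otherwise, by Lemma 15(1), its hi-level is fixed and a drifting variable lies below it. In the run, this variable takes $n+1$ distinct values in $\{0,\dots,b\}$. So $n\le b$, and there are at most $c(b+2)$ segments.

In each case the bound follows.

For low nodes the third case cannot occur. In the run, every level below their hi-level equals $o$, and such a level is fixed. The same argument, using (c) and (d) for the blocks, therefore shows:

> $(*)$ In any concatenation of at least three blocks, low boundary nodes with an $e^\sharp$-entry below $\omega$ are joined by a contraction-free path of cost at most $cL$.

Conversely, consider a contraction-free path of cost at most $\Theta$ between low boundary nodes of a concatenation of blocks. Its $e$-entry is below $\omega$. If there are at least $\Theta+3$ blocks, the path has cost $0$ in some inner block, so its $e^\sharp$-entry is below $\omega$ too.

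**(c)** This follows from $(*)$ and its converse, because $e$ and $e^\sharp$ have the same entries $0$.

**(d)** Take a path with at most $d$ contractions and cost at most $\Theta$. Mark the blocks that contain one of its contractions or its first edge. At most $d+1$ blocks are marked.

For (F2), cut the path at the boundaries of the marked blocks. Each of the at most $cd^2$ segments can be replaced by one with the same ends and slope, and with cost at most $cL$. Use $(*)$ in unmarked stretches of at least three blocks, and the induction hypothesis elsewhere.

For (F3), the unmarked copies of $W$ form at most $d+2$ maximal stretches. One of them has at least $\Theta+3$ copies. Shorten every other stretch to one copy, and add the removed copies to the long stretch. This moves the marks but leaves the word $w$ unchanged.

Cut the original path at the boundaries of these stretches and of all blocks outside them. There are at most $cd^2m$ segments. We rebuild each one in its new place, with the same ends and slope:

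- in the long stretch, at cost at most $cL$, by $(*)$ and its converse;
- in a shortened stretch, at cost at most $cmL$, because its $e$-entry is below $\omega$;
- in a single block, at cost at most $L$, by induction.

The total cost is at most $L_h$. This completes the induction. $\square$

### 5.6 Proof of Proposition 9

To *count down* a register, repeat the step $n\le n'+1$ and leave the loop with the test $n\le0$. Starting from $x$, this takes at least $x$ steps and visits all of $0,\dots,x$. Exactly $x$ steps are possible.

Routine $A_0$ maps $x$ to any $y\ge2x$. Routine $A_{i+1}$ starts with $z\ge1$ and counts down its input. It applies $A_i$ to $z$ once per step, and finally returns $z$. By induction, the least output of $A_i$ on $x$ is $F_i(x)$.

The code of $A_i$ occurs once in that of $A_{i+1}$, so $O(i)$ states and registers suffice. Let $N_i$ run $A_i$ on $3$, count down the result, and derive $\bot$. It is unsatisfiable, and every ground refutation contains all numbers $0,\dots,F_i(3)$. $\square$

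### 5.7 Proof of Lemma 10

We repeatedly move finite information about arguments into the predicate names and split the clauses accordingly. This preserves linearity.

First record the sign of every variable. Each variable then belongs to one end, and we represent it by its magnitude in $\mathbb N$. An inequality whose two magnitudes have coefficients of equal sign is a finite disjunction of conjunctions of bounds. Every other inequality is an arc $x\le g(y)$.

**Scaling.** Let $W$ be a set of ends, with the arcs between them. Given positive integers $P_s$, an arc from $t$ to $s$ of slope $\sigma$ has *relative slope* $\sigma P_t/P_s$. Call it *level* if this number is $1$. A level arc satisfies $g(y+P_t)=g(y)+P_s$.

If no cycle has slope above $1$, take $P_s$ proportional to the largest slope of a path ending in $s$. Then all relative slopes are at most $1$. Dually, if no cycle has slope below $1$, they can all be made at least $1$. We need two facts. In both, paths may be empty.

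**(i)** *If $W$ has no slow gap cycle, there are integers $\xi_s$ with $\xi_s\le g(\xi_t)$ for all level arcs.*

Let $\xi_s$ be the minimum of $g(0)$ over the level paths ending in $s$. Suppose these values are unbounded below. Then along some path, the value divided by the current $P$ reaches more than $\sum_sP_s$ record lows. Two of them occur at the same end with the same residue. This gives a cycle with $g(x)\le x-P_s$ for some $x$. By monotonicity and periodicity, $g(y)<y$ for all $y$, a contradiction.

The vector $\xi$ keeps its property when an integer multiple of $P$ is added.

**(ii)** *If $W$ has no slow slack cycle, there are ranks $\mathrm{rk}_s:\mathbb Z\to\mathbb Z$, nonnegative on $\mathbb N$, with $\mathrm{rk}_s(x+P_s)=\mathrm{rk}_s(x)+1$, such that every level arc $x\le g(y)$ implies $\mathrm{rk}_s(x)\le\mathrm{rk}_t(y)$.*

Let $\mathrm{rk}_t(y)$ be the maximum of $\lfloor g(y)/P_s\rfloor$ over the level paths from $t$ to any $s$. It is finite by the dual argument.

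A value is determined by its residue and its rank. For fixed residues, an arc becomes an inequality between ranks whose slope is the relative slope. A level arc becomes $X+c\le Y$ with $c\ge0$.

**Truncation.** Let $W$ be the set of ends from which no gap cycle is reachable. No arc leaves $W$. Make its relative slopes at least $1$. By (i), for large $n$ the vector $\tau=\xi+nP$ satisfies all arcs in $W$ and exceeds all bounds. Replacing $x$ by $\min(x,\tau_s)$ on $W$ preserves every atom. So these ends need only finitely many values, and we eliminate them.

**Reduction to an order.** Let $W$ be the set of remaining ends that are not reachable from a slack cycle. No arc enters $W$. Make its relative slopes at most $1$, and use (ii).

Call a value in $W$ *large* if its rank exceeds a threshold. Choose the threshold so that large values exceed all bounds, and so that a non-level arc $x\le g(y)$ in $W$ with $x$ large implies $\mathrm{rk}(x)<\mathrm{rk}(y)$. Move the small values and the residues of the large values into the predicate names. Replace the atoms that contain a large value as follows.

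- An arc between two large values becomes $X\le Y$ if it is level with $c=0$, and $X<Y$ otherwise.
- Any other arc $x\le g(y)$ becomes true if $y$ is large, and false if $x$ is large.
- A lower bound becomes true, and an upper bound becomes false.

Every old solution gives a new one. Conversely, take a solution of the new constraints of a derivation, with ranks in any linear order. Replace the ranks, in order, by a sequence that starts high enough and grows fast enough. This solves the old constraints.

**The remaining ends.** Each remaining end is reachable from a slack cycle and reaches a gap cycle. So every gap or slack cycle among these ends takes part in a conflict.

*No conflict.* No end remains, and we may let the ranks range over $\mathbb Q$. Derivability of a tuple then depends only on its order type. Replacing tuples by their order types gives a finite ground Horn set, which is the required Datalog problem.

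*Slow gaps and fast slack.* No cycle has slope below $1$, and there is no slow slack cycle. Make the relative slopes at least $1$, and pass to ranks by (ii). Level arcs become $Y\ge X+c$ with $c\ge0$. The other arcs become $Y\ge g(X)$ for contractions $g$. Read the order atom $X<Y$ as $Y\ge X+1$. This is a lower system.

*Fast gaps and slow slack.* Make the relative slopes at most $1$, and take $\xi\le0$ from (i). Represent a value $x$ at the end $s$ by the numbers
$$X_i=\lfloor(x-\xi_s+i)/P_s\rfloor,\qquad 0\le i<P_s .$$
This is a bijection from the integers $x\ge\xi_s$ to the tuples over $\mathbb N$ with $X_0\le\dots\le X_{P_s-1}\le X_0+1$. Moreover,
$$x-\xi_s=\max_i\,(P_sX_i-i)=\min_i\,(P_sX_i+P_s-1-i).$$
Hence bounds, including $x\ge0$, become conjunctions of bounds. An arc becomes a conjunction of inequalities $X_i\le\lfloor\sigma'Y_j+\beta_{ij}\rfloor$, where $\sigma'$ is its relative slope.

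For a level arc, the zero tuples satisfy these inequalities, because they represent $\xi$. So these inequalities are shifts. The others are contractions. Read the order atom $X<Y$ as $X\le\lfloor(Y-1)/2\rfloor$, which does not change the solvability of finitely many order atoms. This is an upper system.

**Computing the case.** If a strongly connected component has cycles with slopes on both sides of $1$, then case 3 holds. Otherwise each component can be scaled, and its cycles of slope $1$ are exactly its level cycles. By the arguments for (i) and (ii), slow gap and slack cycles correspond to decreasing and increasing cycles in the finite graph of pairs (end, residue). So all kinds of conflicts can be computed. $\square$

### 5.8 Proof of Lemma 11

For a monotone $f:\mathbb N\to\mathbb N$, the *comparator* $\mathcal C_f$ has two types over $\mathbb N$, *debits* $x$ and *credits* $y$. It has all bounds and the atoms
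$$x+1\le x',\qquad y'\le y+1,\qquad f(x)\le y .$$

**Simulating a comparator.** Suppose that, on values at least $c$, we can define the relations $x'\ge g(x)$, $y'\le h(y)$ and $x\le\tau(y)$. Suppose that all three maps are monotone and unbounded, with $g(x)>x$ and $h(y)>y$. Put
$$a_n=g^n(c),\qquad b_m=h^m(c),\qquad f(n)=\min\{m: a_n\le\tau(b_m)\}.$$
Translate the three atoms of $\mathcal C_f$ into these relations. Translate a bound $n$ into $a_n$ or $b_n$, and restrict all variables to values at least $c$.

The maps $n\mapsto a_n$ and $m\mapsto b_m$ carry solutions forward. The maps $x\mapsto\max\{n:a_n\le x\}$ and $y\mapsto\min\{m:y\le b_m\}$ carry them back. So the translation preserves satisfiability.

A conflict supplies the three relations as conjunctions of inequalities. The slack cycle gives $h$, the connecting path gives $\tau$, and the gap cycle read backwards gives $g$. The sequences $a_n$ and $b_n$ grow linearly for slow cycles and exponentially for fast ones, and $\tau(y)=\Theta(y)$. Thus, preserving linearity, a conflict simulates $\mathcal C_f$ with

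- $f(n)=\Theta(n)$ if both cycles are slow or both are fast;
- $f(n)=2^{\Theta(n)}$ for a fast gap and slow slack;
- $f(n)=\Theta(\log n)$ for a slow gap and fast slack.

**Linear clause sets over $\mathcal C_f$ are undecidable if $f(n)=\Theta(n)$.** Choose integers $a$ and $b\ge2$ with $n\le f(an)\le bn$ for all $n\ge1$.

A *tally* is a debit and a credit, both initially $0$. Each counted event raises the debit by at least $a$ and the credit by at most $b$. For tallies $(x,y)$ and $(x',y')$, define the test $\approx$ as $f(x)\le y'\wedge f(x')\le y$.

Identify a tally with its number of events, which we always keep positive. The test fails if the two numbers differ by a factor greater than $b$. It succeeds on equal numbers if all increments were exact. Tallies are copied by sharing variables.

To multiply tallies $A$ and $U$, run two nested loops and count all inner iterations. Test the length of each inner loop against $U$, and the length of the outer loop against $A$. The result lies within a factor $b^2$ of $AU$, and the exact product is possible.

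Now simulate a two-counter machine [21]. Guess a tally $U$, and represent the counter value $i$ by a tally close to $U^i$, starting with $1$.

- An increment multiplies by $U$.
- A decrement of $A$ guesses $A'$, tests the product of $A'$ and $U$ against $A$, and continues with $A'$.
- A zero test is $A\approx1$.

Each instruction increases the error by a factor of at most $b^3$. We also keep a tally $B$, initially $U$. For each instruction we guess $B'$, counting $b^5B'$ events in a second tally at the same time. We test this second tally against $B$ and continue with $B'$.

A halting computation with $t$ instructions can be simulated exactly with $U=b^{5t}$. Conversely, $B'\le B/b^4$ always holds, so a simulation of $t$ instructions has $U\ge b^{4t}$. A first wrong zero test or decrement would imply $U\le b^{3t}$. Hence the simulation reaches the halting state iff the machine halts.

**Case 3.** A conflict with equal speeds is covered by the above. Otherwise we can simulate $\mathcal C_{f_1}$ and $\mathcal C_{f_2}$, with $f_1=2^{\Theta(n)}$ and $f_2=\Theta(\log n)$.

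Run a loop that increments a fresh credit $y_1$ of the first comparator and a fresh debit $x_2$ of the second, both starting from $0$. Then test $f_1(x)\le y_1$ and $f_2(x_2)\le y$. This can succeed iff $f_2(f_1(x))\le y$. Since $f_2\circ f_1=\Theta(n)$, linear clause sets are undecidable.

**Case 2.** We use nonlinear clauses to close the difference in growth. Let $b\ge2$ and $r\ge1$ be integer parameters.

If $f=2^{\Theta(n)}$, take the clauses
$$y'\le y+1\parallel\ \to Q(x,y,y'),$$
$$x+r\le x'\parallel Q(x,y_0,y_1),\dots,Q(x,y_{b-1},y_b)\to Q(x',y_0,y_b).$$
Their least model is $y'\le y+b^{\lfloor x/r\rfloor}$. With the parameters $(2,r)$ and $(b,1)$, we can therefore define the relations $y'\ge g(y)$ and $y'\le h(y)$ on large credits, where
$$g(y)=f(r\lceil\log_2y\rceil),\qquad h(y)=\max\{b^x:f(x)\le y\}.$$

If $f=\Theta(\log n)$, take the clauses
$$y\le0,\ x+1\le x'\parallel\ \to Q(y,x,x'),$$
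$$y'\le y+r\parallel Q(y,x_0,x_1),\dots,Q(y,x_{b-1},x_b)\to Q(y',x_0,x_b).$$
Their least model is $x'\ge x+b^{\lceil y/r\rceil}$. So we can define $x'\ge g(x)$ and $x'\le h(x)$ on large debits, where
$$g(x)=b^{f(x)},\qquad h(x)=\max\{x':2^{\lceil f(x')/r\rceil}\le x\}.$$

In both situations, choose $b$ and $r$ large. Then there is a $C$ such that $g(v)$ and $h(v)$ lie between $v^2$ and $v^C$ for all large $v$. So both $g^n(c)$ and $h^n(c)$ are $2^{2^{\Theta(n)}}$. Simulating a comparator with these maps and $\tau=h$ yields a function of growth $\Theta(n)$. Hence satisfiability of general clause sets is undecidable. $\square$
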